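\documentclass[preprint,aps,pre]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Straits and Exact Exponents of the Directed Spiral Percolation Hull on the Square and Triangular Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The hull of directed spiral percolation (DSP) clusters is studied by rigorous methods on the square and triangular lattices. It is proved that this hull has no long narrow fjords in the following sense. Given that the cluster extends to distance $L$, the mean number of straits of fixed width that separate a point at that distance from infinity is bounded in $L$. In critical ordinary percolation this number is at least $L^{3/4-o(1)}$. The bound holds on both lattices, at every occupation probability including $p_c$, with or without the directional constraint. The DSP growth rule is then solved exactly in two periodic media. Both have $\nu_\|=\nu_\perp=4/3$, while the hull dimension is $4/3$ in one and $7/4$ in the other. All moment exponents of the hull size are obtained. The conjecture $d_H=1+\nu_\perp/(\nu_\|+\nu_\perp)$ of Sinha and Santra fails in these media, and so does any other formula in $\nu_\|$ and $\nu_\perp$ alone. For uniform occupation the value of $d_H$ remains open.
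\end{abstract}

\maketitle

\section{Introduction}

In directed spiral percolation (DSP) a cluster grows forward, clockwise, or along a fixed field direction \cite{dsp,tri}. Without the field the model is spiral percolation (SP) \cite{sp}. Sinha and Santra \cite{hull} simulated the DSP hull and estimated its dimension as $d_H\approx1.46$ on both the square and triangular lattices. This is near the value for SP \cite{sphull} and far from the value $7/4$ of ordinary percolation (OP) \cite{sd}. They attributed the difference to an absence of deep fjords, caused by the rotational constraint. As a substitute for the relation $d_H=1+1/\nu$ of Sapoval {\em et al} \cite{sapo}, they conjectured
\begin{equation}\label{conj}
d_H=1+\frac{\nu_\perp}{\nu_\|+\nu_\perp}.
\end{equation}

For OP the role of fjords is well understood. Closing their straits turns the hull into the accessible perimeter, of dimension $4/3$ \cite{ga,ada}. On the triangular lattice the underlying exponents are proved \cite{sw}, as are the moments of the length of the lowest crossing \cite{mz}. Recent simulations place the forward clusters of isotropic directed lattices in the OP class \cite{ngz}. For the DSP hull, no rigorous result seems to be available.

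In this paper two theorems are proved. The first concerns the model of Ref.~\cite{hull} itself and bounds the number of straits, without any scaling hypothesis. The second gives exact hull exponents for the same growth rule with periodic occupation probabilities. Both rest on the fact that two parts of a spiral cluster can touch without either one feeding the other. The first proof uses local changes of the configuration, in the spirit of Aizenman and Grimmett \cite{ag}. The idea of making the location of the change recoverable is taken from Duminil-Copin, Sidoravicius and Tassion \cite{dst}.

\section{Cluster Growth, Hull and Straits}

Both lattices are identified with $\mathbb Z^2$. The bonds are $\pm e_1,\pm e_2$, and on the triangular lattice also $\pm(e_2-e_1)$. The vector $e_1$ points east, and $e_2$ points north (square) or north-east (triangular). Distances are measured in the maximum norm of these coordinates, and $\Lambda_r(y)$ is the set of sites within distance $r$ of $y$. The origin is occupied, and every other site is occupied independently with probability $p$.

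A {\em step} is a directed bond between occupied sites. In SP a step may be followed by a step in the same direction, or by one turned clockwise through $90^\circ$ (square) or through $60^\circ$ or $120^\circ$ (triangular). In DSP any step may also be followed by a step to the east. A {\em walk} is a sequence of steps obeying this rule. As in Ref.~\cite{dsp}, sites may be revisited. The cluster $\mathcal C$ is the set of sites reached by walks from the origin, with the first step unrestricted.

Let $R$ be the largest norm in $\mathcal C$, and put $\pi(n)=P(R\ge n)$. When the growing cluster first reaches norm $n$, the site straight ahead has norm $n+1$ and has not been examined. Hence $\pi(n+1)\ge p\,\pi(n)$, and
\begin{equation}\label{ext}
\pi(n-t)\le p^{-t}\pi(n)\qquad(t\ge0).
\end{equation}

A face of the lattice is identified with its centre $x$, and $|x|$ is the integer part of $\|x\|$. A set of sites {\em surrounds} $x$ if it contains a closed lattice path with non-zero winding number about $x$. The faces not surrounded by $\mathcal C$ form the exterior. The {\em hull} consists of the sites of $\mathcal C$ on the boundary of the exterior, and $H$ is their number.

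A site $y$ with $\|y-x\|>r$ is an {\em $r$-strait} of $x$ if $\mathcal C$ does not surround $x$ but $\mathcal C\cup\Lambda_r(y)$ does. Every exterior route from $x$ to infinity must then pass through the window $\Lambda_r(y)$. The number of $r$-straits of $x$ is denoted by $N_r(x)$.

The following lemma shows that a walk moves freely in a thick occupied region.

\begin{lemma}\label{faces}
Let $\mathcal F$ be a family of fully occupied faces, connected through shared bonds. Consider the steps that have a face of $\mathcal F$ on their right. Each of them can be continued to any other by a walk on the sites of $\mathcal F$.
\end{lemma}

\begin{proof}
The clockwise boundary of a face is a walk. Let two faces share a bond. At one end of that bond, a walk can pass from the boundary of the first face to that of the second. It does so by going straight (square) or by turning clockwise through $60^\circ$ (triangular). At the other end it can pass back.
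\end{proof}

\section{Exponents and Scaling Relations}

The hull dimension is defined by $E[H\mid L\le R<2L]=L^{d_H+o(1)}$ at $p_c$. As in Ref.~\cite{hull}, the exponents $\gamma_H$, $\delta_H$ and $\eta_H$ describe the divergence of $E[H^k;R<\infty]$ for $k=1,2,3$ as $p\to p_c$. Let $S$ be the cluster size, and let $\lambda_1\ge\lambda_2$ be the eigenvalues of the cluster's inertia tensor. The connectivity lengths of Ref.~\cite{dsp} are
\begin{equation}\label{xi}
\xi_\|^2=\frac{2E[\lambda_1;R<\infty]}{E[S;R<\infty]},\qquad
\xi_\perp^2=\frac{2E[\lambda_2;R<\infty]}{E[S;R<\infty]},
\end{equation}
and their exponents are $\nu_\|$ and $\nu_\perp$.

Some known facts about ordinary site percolation on the triangular lattice will be needed \cite{kesten,lsw,sw,nolin}. An {\em arm} is a path of occupied sites or of empty sites. Let $a_j(n)$ be the probability that $j$ disjoint arms run from the neighbours of a site to distance $n$, one occupied and $j-1$ empty. There is a length $\xi=|p-1/2|^{-4/3+o(1)}$, infinite at $p=1/2$, with the following properties.

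(i) Uniformly in $p$ and $n\le\xi$, one has $a_j(n)=n^{-\alpha_j+o(1)}$, where $\alpha_1=5/48$, $\alpha_2=1/4$ and $\alpha_3=2/3$. For four alternating arms the exponent is $5/4$.

(ii) At scales below $\xi$, arms can be separated, continued along prescribed macroscopic corridors and joined to arms of the same kind. The cost is a constant factor in probability.

(iii) The cluster of the origin is finite and has radius at least $n$ with probability at most $Ce^{-cn/\xi}$.

These facts give a moment bound of a familiar kind, compare Ref.~\cite{mz}.

\begin{lemma}\label{mom}
Let $j\le3$ and $m\le\xi$. Let $Y$ count the sites of a box of side $m$ that have $j$ arms to distance $m/4$. Then $E[Y^k]\le m^{k(2-\alpha_j)+o(1)}$ for every integer $k\ge1$.
\end{lemma}

\begin{proof}
The case $k=1$ is (i). Take $k\ge2$ distinct sites, and let $d_i$ be the distance from the $i$th to the nearest other one. The boxes of radius $d_i/4$ about these sites are disjoint. So all $k$ sites are counted with probability at most $m^{o(1)}\prod_i d_i^{-\alpha_j}$.

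Join each site to its nearest one, breaking ties by a fixed order on pairs. Every component of this graph is a tree with one doubled edge. Sum over the positions, starting from the leaves. A simple edge contributes $O(m^{2-\alpha_j})$. The doubled edge contributes $O(m^{2-2\alpha_j})$, because $2\alpha_j<2$, and the last site contributes $m^2$. The product is $O(m^{k(2-\alpha_j)})$. Tuples with repeated sites give lower moments.
\end{proof}

\section{Results and Discussions}

\subsection{Straits on the uniform lattices}

\begin{theorem}\label{one}
Consider DSP or SP on the square or the triangular lattice, with $0<p<1$. There is a constant $K=K(p)$ such that, for every $r\ge1$ and every face $x$,
\begin{equation}\label{main}
E[N_r(x)]\le e^{Kr}\,\pi(|x|).
\end{equation}
In particular, $E[N_r(x)\mid R\ge|x|]\le e^{Kr}$.
\end{theorem}

The proof turns a strait into the place where the growing cluster first surrounds $x$. A configuration has at most one such place, and this limits the mean number of straits. Below, $c$ and $C$ are positive constants depending only on $p$.

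{\em Boxes.} A box of scale $\rho\ge200$ at $y$ is a set $Q=y+[-a,a]\times[-b,b]$ with $\rho\le a,b<2\rho$. Its boundary sites form the {\em ring}, and the depth of a site of $Q$ is its distance from the ring. The sites of depth $1$ to $10$ form the {\em collar}, and the deeper sites form the {\em core}. The faces whose sites all have depth $9$ or $10$ form the {\em belt}, which is connected through shared bonds.

The box is {\em admissible} if all ring sites within distance $30$ of its corners are empty. When $a$ and $b$ run through multiples of $100$, these conditions involve disjoint sets of bounded size. Hence, if the origin is not in $\Lambda_{2\rho}(y)$,
\begin{equation}\label{adm}
P(\text{no box of scale $\rho$ at $y$ is admissible})\le e^{-c\rho^2}.
\end{equation}

Each side of $Q$ is given an inward direction $\kappa$. On the square lattice it is the inward normal. On the triangular lattice it is the more clockwise of the two inward directions, except that for DSP it is east on the western side. Every step that enters $Q$ through a side may be followed by a step in the direction $\kappa$ of that side. In an admissible box, every inward lattice line from an occupied ring site crosses the collar and contains a bond of the belt.

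{\em The exploration.} Fix $\rho$ and tile the lattice with {\em blocks}, which are translates of $\Lambda_{2\rho+2}(0)$. Give each block an independent, uniformly chosen mark. The mark consists of a box of scale $\rho$ at the centre of the block and a directed bond leaving that box. There are $O(\rho^3)$ possible marks.

The cluster is explored with a last-in-first-out stack, which initially holds the steps leaving the origin. In each round the top step $f$ is removed, and it is discarded if it has already been treated. Otherwise one of two things is done.

(a) If $f$ ends outside the marked boxes, it is treated. The steps that may follow it are put on the stack in a fixed order.

(b) If $f$ ends in a marked box $Q$, it is treated together with all untreated steps that can be reached from it inside $Q$. The steps leaving $Q$ that may follow these newly treated steps are put on the stack in a fixed order, except that the marked bond goes on top if it is among them.

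Let $X$ consist of the origin and the ends of the steps treated so far. Consider the first round after which $X$ surrounds $x$, if there is one. The block containing the end of the step removed in that round is the {\em sealing block}.

To make the exploration terminate, all sites outside a large finite region are declared empty. This loses nothing. A strait of the full cluster is a strait of the truncated cluster once the region is large enough, and the bounds below do not depend on the region.

\begin{lemma}\label{seal}
Let $D$ be a block with centre $y$ that contains neither the origin nor $x$, and let its marked box $Q$ contain $\Lambda_{r+1}(y)$. Suppose that, in a configuration $\omega$, the box $Q$ is admissible and $y$ is an $r$-strait of $x$. Then the states of the ring and collar of $Q$, and the marked bond of $D$, can be reset so that $D$ is the sealing block, whatever the states of the core.
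\end{lemma}

\begin{proof}
In this proof $\mathcal C$ is the cluster in $\omega$. A step is called {\em old} if it lies on a walk from the origin in $\omega$.

Since $\mathcal C$ does not surround $x$, the polar angle about $x$ has a determination $\theta$ on $\mathcal C$ that is continuous along bonds. It also has a continuous determination $\theta_Q$ on $Q$. For $v\in\mathcal C\cap Q$, the integer $s(v)=[\theta(v)-\theta_Q(v)]/2\pi$ is called the {\em sheet} of $v$. Adjacent sites of $\mathcal C\cap Q$ have the same sheet. The sheet is not constant on $\mathcal C\cap Q$. If it were, the two determinations would combine into one on $\mathcal C\cup\Lambda_r(y)$, and this set would not surround $x$.

Let $v_1$ be the end of the first step into $Q$ that is removed from the stack in the exploration of $\omega$. Choose $\theta_Q$ so that $s(v_1)=0$. In both cases below, the ring is emptied except for two or three sites of $\mathcal C$. These include $v_1$ and a site $v_2$ with $s(v_2)\ne0$. The new exploration therefore treats the same steps in the same order until it enters $Q$ at $v_1$.

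It is enough to find a round, whose removed step ends in $D$, with two properties.

(P1) Before this round, the sites of $X$ outside $Q$ belong to $\mathcal C$, and every bond of $X$ between $Q$ and the outside ends at a ring site of sheet $0$.

(P2) After it, $X$ contains $v_2$ and an outside neighbour $u\in\mathcal C$ of $v_2$. Moreover $v_2$ is joined to $v_1$ in $X\cap Q$, and $u$ is joined to the origin by a path in $X$ whose sites outside $Q$ lie in $\mathcal C$ and which crosses the boundary of $Q$ only at sites of sheet $0$.

Indeed, under (P1) the functions $\theta$ outside $Q$ and $\theta_Q$ inside $Q$ form a continuous angle on $X$, so $X$ does not yet surround $x$. Under (P2) the bond from $u$ to $v_2$ closes a path of winding number $\pm s(v_2)\neq0$.

{\em Case I: in $\omega$, some walk from the origin first meets $Q$ at a site $v_2$ of non-zero sheet.}

Keep only $v_1$ and $v_2$ on the ring. They are not adjacent, since their sheets differ. Let $\kappa$ belong to the side of $v_1$, and define the stub $T=\{v_1+j\kappa:0\le j\le4\}$. Its tip is $v_1+4\kappa$ and its final direction is $\kappa$. There is one exception. For DSP on the northern side of a square-lattice box, the site $v_1+4\kappa-e_1$ is added to $T$ as its tip, and the final direction is west.

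Turn the final direction anticlockwise by one lattice angle, and let $z$ be the neighbour of the tip in the resulting direction. For DSP this direction is never east. Occupy the whole collar, except for the neighbours of $T$ that lie outside $T\cup\{z\}$.

A walk entering at $v_1$ cannot leave $T$ inside $Q$. The only possible way out is through $z$, which is adjacent to no site of $T$ but the tip. The tip is entered only in the final direction, and the step to $z$ may not follow that direction.

All exits from $Q$ produced by such a walk are old. This is clear for exits that directly follow the entering step. The site $v_1$ can be re-entered from inside only by an eastward step, on the eastern side of a square-lattice box in DSP. The only exit that may follow is the step to the east, which is old because $v_1\in\mathcal C$.

A walk entering at $v_2$ can reach $z$ inside $Q$. It first follows the inward direction of its own side to the belt. This line avoids the emptied sites, unless the exception applies and $v_2=v_1-2e_1$. In that case the walk goes south, west, west and east, and then south to the belt. By Lemma \ref{faces} it can move through the belt to the line $z+j\kappa$, $j\ge0$. This line is occupied between the belt and $z$, so the walk can follow it straight to $z$.

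Until a step into $v_2$ is removed from the stack, $X$ therefore lies in $(\mathcal C\setminus Q)\cup T$, and (P1) holds. Such a step is eventually removed, because the walk defining Case I is still present. That round adds $z$ to $X$, and $z$ is adjacent to $T$. So (P2) holds.

{\em Case II: there is no such walk.}

Take a walk in $\omega$ from the origin to a site of $Q$ of non-zero sheet, and let $v_2$ be the first such site on it. The sheet does not change inside $Q$, so the walk arrives at $v_2$ from outside. Since Case I fails, it has visited $Q$ before. Let $e$ be its last exit before $v_2$. This step starts at a site $v_3$ of sheet $0$. The part of the walk from $e$ to the site just before $v_2$ is called the excursion.

Keep only $v_1$, $v_2$ and $v_3$ on the ring. Occupy the whole collar, and make $e$ the marked bond. From $v_1$ a walk reaches the belt. From the belt, straight lines lead through every bond from the collar to these three sites, and also through $e$. So the round that enters at $v_1$ treats every step from the collar to the ring. It joins $v_2$ to $v_1$ in $X\cap Q$ and leaves $e$ on top of the stack.

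Consider the period from then until the stack is reduced to what lay below $e$. Every step put on the stack in this period is old. To see this, note that $e$ is old and that nothing was changed outside $Q$. A return to $Q$ can produce exits only by way of the entering step and steps along the ring, because all steps from the collar to the ring have been treated. These steps join sites occupied in $\omega$, so they and the resulting exits are old.

No step of the excursion was treated before this period, since otherwise Case I would hold. Every step that may follow a step treated in the period has been treated by the end of the period. By induction along the excursion, all its steps are treated in the period. So $X$ acquires an outside neighbour of $v_2$.

Take the first round after which $X$ contains both $v_2$ and such a neighbour. It is either the round that enters at $v_1$, or a round of the period whose step ends next to $v_2$. In both cases the step ends in $D$. Up to then the boundary of $Q$ has been crossed only at $v_1$ and $v_3$. So (P1) and (P2) hold.
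\end{proof}

\begin{proof}[Proof of Theorem \ref{one}]
Put $\rho_i=2^i(200+r)$. Let $i(y)$ be the least $i\ge0$ for which some box of scale $\rho_i$ at $y$ is admissible. Let $d(y)$ be the integer part of the distance from $y$ to $\{0,x\}$.

First consider straits with $d(y)>3\rho_{i(y)}$. Fix $i$, a site $y$ with $d(y)>3\rho_i$, and a box $Q$ of scale $\rho_i$ at $y$. Let $\mathcal E$ be the event that $y$ is an $r$-strait, $i(y)=i$ and $Q$ is admissible. Use the tiling at scale $\rho_i$ in which $y$ is the centre of a block $D$. Condition on the sites outside $Q$ and on the marks of the other blocks.

For $i\ge2$, the event $\mathcal E$ requires that no box of scale $\rho_{i-2}$ at $y$ is admissible. This depends only on the core of $Q$. By (\ref{adm}), the conditional probability of $\mathcal E$ is at most $\epsilon_i$, where $\epsilon_0=\epsilon_1=1$ and $\epsilon_i=e^{-c\rho_i^2}$ for $i\ge2$.

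If this conditional probability is positive, Lemma \ref{seal} applies. It prescribes one mark and the states of $O(\rho_i)$ sites. So $D$ is then the sealing block with conditional probability at least $e^{-C\rho_i}$. Therefore
\begin{equation}\label{comp}
P(\mathcal E)\le\epsilon_i\,e^{C\rho_i}\,P(D\text{ is the sealing block}).
\end{equation}
For one tiling, the events on the right are disjoint as $D$ varies. Each implies that the cluster surrounds $x$, and hence that $R\ge|x|$. There are $O(\rho_i^2)$ tilings and $O(\rho_i^2)$ choices of $Q$. The mean number of straits of this first kind is thus at most
\[
\pi(|x|)\sum_{i\ge0}C\rho_i^4\,\epsilon_i\,e^{C\rho_i}\le e^{Cr}\pi(|x|).
\]

Now consider straits with $d=d(y)\le3\rho_{i(y)}$. The existence of any $r$-strait forces $R\ge|x|-2r-2$. By (\ref{ext}), the $O(r^2)$ sites with $d\le16\rho_0$ contribute at most $e^{Cr}\pi(|x|)$.

For $d>16\rho_0$, choose $j$ with $d/16<\rho_j\le d/8$. Then $j<i(y)$, so no box of scale $\rho_j$ at $y$ is admissible. This event depends on $\Lambda_{d/4}(y)$ and has probability at most $e^{-cd^2}$.

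There must also be a walk avoiding $\Lambda_{d/4}(y)$ that starts within distance $2d$ of the origin and reaches norm at least $|x|-2d-2r-2$. To obtain it, take a walk from the origin to norm $|x|-2r-2$. Keep the part after its last visit to $\Lambda_{d/4}(y)$ if $y$ is nearer to the origin, and the part before its first visit if $y$ is nearer to $x$. This second event is independent of the first. Its probability is at most
\[
Cd^2\,\pi(|x|-4d-2r-2)\le Cd^2p^{-4d-2r-2}\,\pi(|x|).
\]
There are $O(d)$ sites with a given $d$, and the factor $e^{-cd^2}$ makes the sum over $d$ converge. This proves (\ref{main}).
\end{proof}

\subsection{Exact exponents in periodic media}

The growth rule is now kept, but the occupation probability is allowed to depend periodically on the site.

\begin{theorem}\label{two}
On each lattice there are two periodic media, A and B, with occupation probabilities in $\{0,p,1\}$, for which the following holds for both DSP and SP. The threshold is $p_c=1/2$, and $\nu_\|=\nu_\perp=4/3$. The hull dimension is $d_H=4/3$ in A and $d_H=7/4$ in B. For every integer $k\ge1$, as $p\to1/2$,
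\begin{equation}\label{moments}
E[H^k;R<\infty]=|p-1/2|^{-\frac43\left(kd_H-\frac5{48}\right)+o(1)}.
\end{equation}
\end{theorem}

\begin{proof}
{\em The media.} Take a large integer $M$. Regard $M\mathbb Z^2$ as a triangular lattice $\mathcal T$ with bonds $\pm Me_1$, $\pm Me_2$ and $\pm M(e_2-e_1)$. Every bond of $\mathcal T$ lies in one upward triangle, and every site of $\mathcal T$ lies in three. The sites of $\mathcal T$ are called junctions and are occupied with probability $p$.

In each upward triangle place a {\em plaza}, that is, a simply connected union of lattice faces connected through shared bonds. It is joined to each of its three junctions by a {\em lane}, a straight row of sites. Each lane runs into the plaza along a bond that has plaza faces on both sides. The three lanes at a junction point west, east and south on the square lattice, and make angles of $120^\circ$ on the triangular lattice.

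A plaza may bend out of its triangle only within distance $M/10$ of a junction. Different plazas, together with their lanes, are not adjacent. The sites of plazas and lanes are occupied with probability one, and all remaining sites with probability zero. This is medium B.

Medium A has in addition three {\em contacts} within distance $M/10$ of each junction, one for each pair of plazas there. A contact consists of two lanes of length at least three. One leaves a plaza eastwards and ends at a site $w$. The other leaves the second plaza westwards and ends at $w+e_2$. These two end sites are the only adjacent sites of the two plazas and their lanes. For large $M$ there is room to lay all this out periodically.

{\em The cluster.} No walk crosses a contact. The site $w$ is entered only eastwards, and a step along $e_2$ may not follow. The site $w+e_2$ is entered only westwards, and a step along $-e_2$ may not follow.

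By Lemma \ref{faces}, a walk entering a plaza reaches all its sites and can leave along all its lanes. At an occupied junction it can pass to another lane by going straight or turning clockwise. It can then turn round in the next plaza and return. Repeating this gives access to all three lanes.

Let $\mathcal K$ be the OP cluster of the origin on $\mathcal T$. Call an upward triangle {\em wet} if it meets $\mathcal K$. It follows that $\mathcal C$ consists of $\mathcal K$ and the plazas and lanes of the wet triangles. Hence $p_c=1/2$, and $S$ is comparable to the size of $B_1:=\mathcal K$. Here and below, comparable means equal up to constant factors.

{\em The hull.} Let $\mathcal K$ be finite. In medium B the exterior passes through every junction outside $\mathcal K$ that it reaches. Let $B_2$ be the set of neighbours of $\mathcal K$ that are joined to infinity in $\mathcal T\setminus\mathcal K$. It is the usual outer boundary, a connected set of empty sites surrounding $\mathcal K$. The hull and $B_2$ lie within bounded distance of each other, so $H$ is comparable to $|B_2|$.

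In medium A, two wet plazas touch exactly when their triangles share a vertex. Up to bounded displacements, the hull is therefore the outer boundary of the union $W$ of the closed wet triangles.

The union of all faces of $\mathcal T$ that meet $\mathcal K$ has connected interior. Its outer boundary is thus a simple circuit $B_3$ of empty sites, and $W$ lies on or inside it. The face on the inner side of any bond of $B_3$ has its third vertex in $\mathcal K$. If that face is upward, it is wet. If it is downward, its other two sides belong to wet triangles. So the outer boundary of $W$ is $B_3$ with some bonds replaced by two bonds, and $H$ is comparable to $|B_3|$.

{\em Upper bounds.} Lengths are now measured in units of $M$. Let $R'=R+O(1)$ be the radius of $\mathcal K$, and put $m=\min(n,\xi)$. On the event $A_n=\{n\le R'<2n\}$, every site of $B_j$ has $j$ arms to distance $m/4$. The occupied arm runs in $\mathcal K$, and the empty arms run along $B_2$ or in both directions along $B_3$.

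Cover $\Lambda_{2n+1}(0)$ by $O((n/m)^2)$ boxes of side $m$. Lemma \ref{mom} and the inequalities of Minkowski and H\"older give, for each fixed integer $q\ge2$,
\begin{equation}\label{up}
E[|B_j|^k;A_n]\le C\left[(n/m)^2\,m^{2-\alpha_j+o(1)}\right]^kP(A_n)^{1-1/q}.
\end{equation}
By (i) and (iii), $P(A_n)$ is bounded both by $m^{-\alpha_1+o(1)}$ and by $Ce^{-cn/\xi}$. Sum over dyadic $n$ and then take $q$ large. The result is
\begin{equation}\label{up2}
E[|B_j|^k;R<\infty]\le\xi^{\,k(2-\alpha_j)-\alpha_1+o(1)}.
\end{equation}

{\em Lower bounds.} Let $n\le\xi/4$, and let $y$ be a junction with $1.2n\le\|y\|\le1.3n$. Require an occupied arm from the origin, and $j$ arms from $y$, each to distance $n/20$. By (ii), at constant cost the two occupied arms can be joined, and $\mathcal K$ can be enclosed in an empty circuit within $\Lambda_{1.9n}(0)$.

For $j=1$ take $y$ occupied, and otherwise take it empty. For $j=2$, join the empty arm of $y$ to the circuit. For $j=3$, let the circuit be a simple one passing through $y$ along its two empty arms. In each case $y\in B_j$ and $A_n$ occurs. For $j=3$ the reason is that all faces meeting $\mathcal K$ lie inside the circuit, while $y$ belongs to one of them. Summing over $y$ gives
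\begin{equation}\label{low}
E[|B_j|;A_n]\ge c\,n^2a_1(n)a_j(n),\qquad c\,a_1(n)\le P(A_n)\le a_1(n).
\end{equation}
At $p=1/2$, relations (\ref{up}) and (\ref{low}) give $d_H=2-\alpha_j$. This is $4/3$ in A and $7/4$ in B. For $p\ne1/2$, take $n=\lfloor\xi/4\rfloor$ and apply Jensen's inequality conditionally on $A_n$. This shows that (\ref{up2}) is attained, which proves (\ref{moments}).

{\em Connectivity lengths.} The case $j=1$ gives $E[S;R<\infty]=\xi^{2-2\alpha_1+o(1)}$. Since $\lambda_1\le CR^2S$, the dyadic sum used for (\ref{up2}) also gives $\xi_\|\le\xi^{1+o(1)}$.

For the opposite bound, fix a small $\varepsilon>0$ and again take $n=\lfloor\xi/4\rfloor$. Cover $\Lambda_{2n}(0)$ by boxes of side $\xi^{1-\varepsilon}$. By Lemma \ref{mom}, on $A_n$ each contains at most $\xi^{(1-\varepsilon)(2-\alpha_1)+\varepsilon/10}$ sites of $\mathcal K$, except with a probability smaller than any power of $1/\xi$. A strip of width $\xi^{1-\varepsilon}$ meets $O(\xi^\varepsilon)$ of these boxes. It therefore contains $O(\xi^{2-\alpha_1-\varepsilon/2})$ sites of $\mathcal C$.

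The eigenvalue $\lambda_2$ is the least sum of squared distances from the sites of $\mathcal C$ to a line. So, outside the exceptional event,
\[
\lambda_2\ge c\,\xi^{2-2\varepsilon}\left(S-C\xi^{2-\alpha_1-\varepsilon/2}\right).
\]
Take the expectation on $A_n$ and use (\ref{low}) and (\ref{xi}). This gives $\xi_\perp\ge\xi^{1-\varepsilon-o(1)}$. Since $\xi_\perp\le\xi_\|$, both exponents equal $4/3$.
\end{proof}

\subsection{Comparison with ordinary percolation and with the simulations}

Three points follow from these results.

First, Theorem \ref{one} separates the DSP hull from the OP hull at the level of an exponent. In critical OP on the triangular lattice, put $L=|x|$ and take an empty site $y$ at distance of order $L$ from both $0$ and $x$, with four alternating arms. By (ii), its occupied arms can be closed around $x$ and joined to the origin. Its empty arms can be joined to an empty circuit around $x$ and to one around the whole cluster. Then $y$ is a strait, and (i) gives
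\[
E[N_r(x)\mid R\ge L]\ge L^{2-5/4-o(1)}=L^{3/4-o(1)}.
\]
For DSP this quantity is bounded, and it is still $L^{o(1)}$ for windows of size $r=o(\log L)$.

Summing (\ref{main}) over the faces with $L\le|x|\le2L$ gives a statement about whole fjords. Given $R\ge L$, the mean number of $r$-straits that close off at least $\varepsilon L^2$ of these faces is at most $Ce^{Kr}/\varepsilon$.

Second, the bound holds on both lattices and for both DSP and SP. This confirms, for narrow fjords, the conclusion of Ref.~\cite{hull} that the rotational constraint suffices to produce the effect. The proof breaks down for OP at one point, namely the claim that a walk in the stub cannot turn anticlockwise into $z$.

Third, the same one-way contact is the only difference between media A and B. It leaves the threshold and the connectivity exponents unchanged, but lowers $d_H$ from $7/4$ to exactly $4/3$. Formula (\ref{conj}) predicts $3/2$ in both media. So (\ref{conj}) is not a consequence of the DSP rule, and no function of $\nu_\|$ and $\nu_\perp$ gives $d_H$ in all periodic media. The exact exponents are compared with the estimates of Ref.~\cite{hull} in Table \ref{tab}. They satisfy the relation $\eta_H=2\delta_H-\gamma_H$ that was tested numerically there.

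\section{Conclusion}

The absence of long narrow fjords in the DSP hull, previously a numerical observation, is proved in the form of a uniform bound on the mean number of straits. The bound holds at every $p$ on the square and triangular lattices. In two periodic media the hull dimension and all hull moment exponents are found exactly, and the conjectured relation between $d_H$ and the connectivity exponents fails.

Two limitations should be stated. Theorem \ref{one} does not determine $d_H$ for uniform occupation. The media of Theorem \ref{two} are specially constructed and have $\nu_\|=\nu_\perp$, so they do not decide whether (\ref{conj}) holds for the uniform lattices, for which it was proposed.

\begin{table}[h]
\begin{tabular}{lcccccc}
\hline
 & $\nu_\|$ & $\nu_\perp$ & $d_H$ & $\gamma_H$ & $\delta_H$ & $\eta_H$\\
\hline
Uniform square, estimates \cite{hull} & 1.33 & 1.12 & 1.458 & 1.68 & 3.66 & 5.70\\
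Uniform triangular, estimates \cite{hull} & 1.36 & 1.23 & 1.463 & 1.71 & 3.69 & 5.73\\
Medium A, exact & $4/3$ & $4/3$ & $4/3$ & $59/36$ & $41/12$ & $187/36$\\
Medium B, exact & $4/3$ & $4/3$ & $7/4$ & $79/36$ & $163/36$ & $247/36$\\
\hline
\end{tabular}
\caption{\label{tab}Exponents of the DSP rule. The exact values hold on both lattices, and also for SP.}
\end{table}

\end{document}
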